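\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cHZ}{c_{\mathrm{HZ}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\noindent{\it Proof.}\enspace}
\newcommand{\qed}{\unskip\nobreak\hfill$\square$\par\medbreak}
\newcommand{\subs}[1]{\par\refstepcounter{subsection}\medskip\noindent
  {\it\arabic{section}.\arabic{subsection}. #1.}\ }
\newcommand{\subsempty}{\par\refstepcounter{subsection}\medskip\noindent
  {\it\arabic{section}.\arabic{subsection}.}\ }
\numberwithin{equation}{section}

\title{The Hofer--Zehnder capacity over a hyperbolic surface.
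Convex Hamiltonians and domains with little homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open problem whether the disc cotangent bundle of a closed orientable hyperbolic surface has finite Hofer--Zehnder capacity. We prove the required bound for all Tonelli Hamiltonians. Without any convexity, we bound by a single constant the capacities of all subdomains which carry first homology of rank at most three or miss a fibre. The general case remains open.
\end{abstract}

\section*{Introduction}

\subsempty Let $U$ be a symplectic manifold. We call a smooth compactly supported function $F\colon U\to[0,\infty)$ {\it slow} if its Hamiltonian flow has no non-constant periodic orbit of period at most $1$. The Hofer--Zehnder capacity \cite{HZ} is
$$
\cHZ(U)=\sup\{\max F \mid F \text{ is slow on } U\}.
$$

Throughout the paper $\Sigma$ is a closed orientable surface of genus $g\ge2$ with a hyperbolic metric, and $D=\{|p|<1\}\subset T^*\Sigma$. Whether $\cHZ(D)$ is finite is a well-known question; it was recently posed again by Bimmermann \cite{Bi}. Finiteness is known for many other base manifolds \cite{Ir1,AFO}. As explained in \cite{Bi}, those methods do not apply to $\Sigma$: the capacity defined by contractible orbits is infinite, and $\Sigma$ has no Lagrangian embedding in a ruled surface.

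\subs{Convex Hamiltonians} Let $E$ be a Hamiltonian with a compact sublevel set $\{E\le b\}\subset D$, and let $\tau(k)$ be the least period on the level $\{E=k\}$. Finiteness of $\cHZ(D)$ would bound the integral of $\tau$ up to the energy $b$ independently of~$E$.

We prove this bound for every Tonelli Hamiltonian (Theorem~\ref{A}). This class contains all systems given by a metric, a potential and an exact magnetic field. The constant depends on $\Sigma$ only. No derivative of $E$ enters, and the sublevel sets need not contain the zero section.

\subs{Domains with little homology} For arbitrary slow functions we prove a uniform bound under a condition on the support (Theorem~\ref{B}). We require either that it lies in a domain whose first homology has image of rank at most three in $H_1(\Sigma)$, or that it misses one fibre.

In the first case we embed $D$ in a four-dimensional torus. An infinite cyclic covering of the torus contains a row of disjoint copies of the support. A long piece of this row lies in a ruled surface, and one holomorphic curve passes through all the copies with bounded area per copy.

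\subs{What is not proved} We do not prove that $\cHZ(D)<\infty$. Our results do not cover a non-convex function whose superlevel sets, over a long range of values, meet every fibre and carry homology of rank at least four. See Sec.~\ref{remains}.

\subs{Previous results} For functions which attain their maximum along the zero section, the bound follows from Weber's work \cite{We}. It is observed in \cite{Bi} that the part of $D$ over the complement of a disc has finite capacity. Our bound stays fixed as the disc shrinks to a point.

Periodic orbits of Tonelli systems on almost all levels were found by Contreras \cite{Co}. On surfaces there are also orbits which minimize the action among boundaries. They were discovered by Taimanov \cite{Tai} and studied in \cite{CMP,ABM}. We use both constructions, together with Struwe's monotonicity argument \cite{St}. What we add is an estimate of the critical values which is independent of the Hamiltonian.

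Bounding the capacity by holomorphic curves goes back to Hofer and Viterbo \cite{HV}. Stretching along a whole interval of levels was used by Fish and Hofer \cite{FH}. Curves through many points were used by Hutchings \cite{Hu} to define capacities, and by Prasad \cite{Pr} to study energy levels. Section~\ref{curves} gives a short quantitative form of these ideas.

\section{Slow functions and holomorphic curves}\label{curves}

\subs{Short loops} The length of a curve $z$ is denoted by $\ell(z)$.

\begin{lemma}\label{quad}
For a smooth $1$-form $\theta$ on a closed Riemannian manifold there is a constant $C_0$ such that $\left|\int_z\theta\right|\le C_0\,\ell(z)^2$ for every absolutely continuous loop~$z$.
\end{lemma}

\pr A sufficiently short loop lies in a chart of a fixed finite atlas. Subtract from $\theta$ the form with constant coefficients which agrees with it at $z(0)$. This does not change the integral, and the difference has norm $O(\ell(z))$ along the loop. For loops of length bounded from below, use the bound $\max|\theta|\cdot\ell(z)$.\qed

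\subs{The area of a curve passing through maxima} By a {\it $J$-curve} we mean a $J$-holomorphic map of a closed, possibly disconnected, Riemann surface which is non-constant on each component. Its genus is arbitrary.

\begin{proposition}\label{area}
Let $F_1,\dots,F_n$ be non-zero slow functions with disjoint supports on a closed symplectic manifold $(M,\omega)$. Suppose that $\omega$ is exact near each support. Let $x_i$ be a maximum point of $F_i$, and let $\varepsilon>0$. Then there is an $\omega$-compatible almost complex structure $J$ such that every $J$-curve $u$ through $x_1,\dots,x_n$ satisfies
$$
\int u^*\omega\ \ge\ \sum_{i=1}^n\max F_i-\varepsilon .
$$
\end{proposition}

\pr By Sard's theorem there is a finite union $I_i\subset(0,\max F_i)$ of closed intervals of regular values of $F_i$ whose measure is at least $\max F_i-\varepsilon/n$. Set $F=\sum F_i$ and $W=\bigcup F_i^{-1}(I_i)$. The Hamiltonian vector field $X$, defined by $\omega(X,\cdot)=-dF$, has no zeros on the compact set $W$.

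Near $W$ choose a vector field $Y$ with $dF(Y)=1$, and put $\lambda=\omega(Y,\cdot)$. Then $\lambda(X)=1$. The distribution $\xi=\ker dF\cap\ker\lambda$ is the symplectic complement of the span of $X$ and $Y$.

Fix a compatible complex structure on $\xi$. For $s\ge1$ extend it by
$$
J_sY=sX,\qquad J_sX=-s^{-1}Y .
$$
Then extend $J_s$ from $W$ to a compatible almost complex structure on $M$. On $W$ we have
\begin{equation}\label{Js}
dF\circ J_s=-s^{-1}\lambda,\qquad
\omega(v,J_sv)=s\,dF(v)^2+s^{-1}\lambda(v)^2+|v_\xi|^2 .
\end{equation}
Here $v_\xi$ is the $\xi$-component of $v$, and all norms refer to the fixed metric $\omega(\cdot,J_1\cdot)$.

Call a smooth loop $z\colon\R/T\Z\to W$ {\it normalized} if $dF(\dot z)=0$ and $\lambda(\dot z)=1$. For such a loop $\dot z_\xi=\dot z-X$. We claim that for all sufficiently large $s$ every normalized loop satisfies
\begin{equation}\label{cost}
T+s\int_0^T|\dot z-X|^2dt>1 .
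\end{equation}

If this fails, there are normalized loops $z_j$ with $T_j\le1$ and $\int|\dot z_j-X|^2dt\to0$. Extend $\lambda$ to $M$. Lemma~\ref{quad} and the Cauchy--Schwarz inequality give
$$
T_j=\int_{z_j}\lambda\le C_0T_j\int_0^{T_j}|\dot z_j|^2dt
=C_0T_j\Bigl(T_j+\int_0^{T_j}|\dot z_j-X|^2dt\Bigr).
$$
Hence $\liminf T_j\ge1/C_0$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a loop in $W$ with period in $(0,1]$. Since $\dot z_j-X\to0$ in $L^2$, the limit solves $\dot z=X$. This contradicts slowness, and the claim follows.

Fix $s$ for which (\ref{cost}) holds and put $J=J_s$. Let $u$ be a $J$-curve through the points $x_i$. Its component through $x_i$ has positive area. By exactness it is not contained in the support of $F_i$, so $F_i\circ u$ takes every value in $I_i$.

Almost every $c\in I_i$ is a regular value of $F_i\circ u$. The level $\{F_i\circ u=c\}$ is then a non-empty union of circles, along which $u$ is an immersion. By the first formula in (\ref{Js}), the form $\lambda$ does not vanish on their tangent lines. So the circles can be parametrized as normalized loops $z$. The vector $w=-sJ\dot z$ is tangent to the curve, and (\ref{Js}) gives
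$$
dF(w)=1,\qquad \omega(w,\dot z)=1+s|\dot z-X|^2 .
$$
Since $u^*\omega\ge0$ everywhere, Fubini's theorem and (\ref{cost}) show that the area of $u$ over $F_i^{-1}(I_i)$ is at least the measure of $I_i$. It remains to sum over~$i$.\qed

\subs{Curves in a ruled surface} We use the following known existence theorem.

\begin{theorem}[\cite{Ta,LL}]\label{taubes}
Equip $T^2\times S^2$ with a product symplectic form, and let $n\ge0$. For every compatible $J$ and any $n+1$ points there is a $J$-curve in the class $A=n[T^2]+[S^2]$ which passes through these points.
\end{theorem}

Let us recall how it follows from these references. The canonical class $K$ satisfies $\frac12(A^2-K\cdot A)=n+1$, and $K-A$ has negative area. By the wall-crossing formula \cite{LL}, the Seiberg--Witten invariant of $A$ in the symplectic chamber equals $\pm(n+1)$. Taubes' theorem \cite{Ta} then gives the curve, which may be reducible or have multiple components.

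\section{Least periods. Statement of the main results}

\subs{The function $\tau$} A smooth function $E\colon T^*\Sigma\to\R$ is a {\it Tonelli Hamiltonian} if it is fibrewise superlinear and has positive definite Hessian on every fibre. Let $\tau(k)$ be the infimum of the periods of non-constant periodic orbits on $\{E=k\}$. If there are none, put $\tau(k)=\infty$.

The regular values of $E$ form an open set of full measure. On this set $\tau$ is positive and lower semicontinuous. Indeed, near a compact regular level the periods are bounded away from zero, and a sequence of orbits with bounded periods has a periodic orbit as a limit point.

\subs{Main theorems} Fix a compact convex fundamental polygon $P$ of $\Sigma$ in the hyperbolic plane. Let $\ell_0$ be the length of a shortest closed geodesic of~$\Sigma$.

\begin{theorem}\label{A}
There is a constant $C=C(\Sigma)$ such that for every Tonelli Hamiltonian $E$ and every $b>\min E$ with $\{E\le b\}\subset D$ we have
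$$
\int_{\min E}^{b}\tau(k)\,dk\le C .
$$
\end{theorem}

\begin{theorem}\label{B}
There are constants $C_1$ and $C_2$, depending on $\Sigma$ only, such that the following holds for every connected open set $U\subset D$.
\begin{enumerate}
\item If $U$ is disjoint from some fibre $T^*_q\Sigma$, then $\cHZ(U)\le C_1$.
\item If the image of $H_1(U;\Z)$ in $H_1(\Sigma;\Z)$ has rank at most $3$, then $\cHZ(U)\le C_2$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{B} first. The proof of Theorem~\ref{A} will then give
$$
C=C_1+\operatorname{diam}P+\ell(\partial P)+2\ell_0 .
$$

\section{On domains in tori and in disc bundles}

\subs{Domains in an integral torus} Let $\T=\R^4/\Lambda$ be a torus with a constant symplectic form $\omega$. We call it {\it integral} if $\omega(\Lambda,\Lambda)\subset\Z$. Put $v=\frac12\int_\T\omega^2$.

\begin{proposition}\label{torus}
Let $U$ be a connected open subset of an integral torus $\T$. Suppose that $\omega|_U$ is exact and that a non-zero class $\alpha\in H^1(\T;\Z)$ vanishes on $U$. Then $\cHZ(U)\le v+1$.
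\end{proposition}

\pr We may assume that $\alpha\colon\Lambda\to\Z$ is onto. On the lattice $\Lambda_0=\ker\alpha$ the form $\omega$ is integral and has rank two. So $\Lambda_0$ has a basis $e_1,e_2,e_3$ such that $e_1$ spans the kernel of this form and $a=\omega(e_2,e_3)$ is a positive integer.

Complete it to a basis of $\Lambda$ by a vector $e_4$ with $a'=\omega(e_1,e_4)>0$. The formula for the Pfaffian gives $v=aa'$. Since $a$ and $a'$ are positive integers, $a+a'\le v+1$.

The vector $e_1$ lies in the symplectic complement of the plane spanned by $e_2$ and $e_3$. Therefore there is a symplectic splitting
$$
\R^4/\Lambda_0=T^2\times(\R/\Z\times\R).
$$
Here $T^2$ has area $a$, the cylinder has the standard area form, and the last coordinate is $y=\omega(e_1,\cdot)$. The deck group of $\R^4/\Lambda_0\to\T$ is generated by the translation by $e_4$, which increases $y$ by $a'$.

Since $\alpha|_U=0$, this covering is trivial over $U$. Let $F$ be a non-zero slow function on $U$. Lift it to $n$ consecutive sheets, obtaining slow functions $F_1,\dots,F_n$ with disjoint supports. There is a number $w$, independent of $n$, such that all the supports lie in the product of $T^2$ and an annulus of area less than $na'+w$. Embed this annulus in a sphere of area $na'+w$.

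Apply Proposition~\ref{area} to these functions on $T^2\times S^2$, and take the curve given by Theorem~\ref{taubes}. Its area is $na+na'+w$. Hence
$$
n\max F\le n(a+a')+w .
$$
Letting $n\to\infty$, we get $\max F\le a+a'$.\qed

\subs{An embedding of $D$} We use the standard observation that a complex curve in an abelian surface is Lagrangian for the real part of a holomorphic $2$-form.

\begin{lemma}\label{embed}
The disc bundle $D$ embeds symplectically in an integral torus.
\end{lemma}

\pr The genus two curve $y^2=x^6+1$ has two maps to the elliptic curve $w^2=u^3+1$, namely $(x^2,y)$ and $(x^{-2},yx^{-3})$. They pull $du/w$ back to $2x\,dx/y$ and $-2\,dx/y$, which form a basis of holomorphic differentials. Up to a common factor, the periods of $du/w$ form the lattice $\Z[\zeta]$, where $\zeta=e^{2\pi i/3}$.

The Jacobian of the curve is therefore $\C^2/\Lambda$ with $\Lambda\subset\Z[\zeta]^2$. The symplectic form $\omega=2\operatorname{Re}(dz_1\wedge dz_2)$ is integral on it. The Abel--Jacobi map embeds the curve as a Lagrangian surface and induces an isomorphism on $H_1$.

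Pass to a covering of the torus of degree $g-1$. The preimage of the curve is connected and has genus $g$, so we may identify it with $\Sigma$. By Weinstein's neighbourhood theorem, the set $\{|p|<1/m\}\subset T^*\Sigma$ embeds in the covering torus for some positive integer $m$. Now replace $\omega$ by $m\omega$.\qed

\subs{Proof of Theorem~\ref{B}(2)} Fix an embedding $D\subset\T$ given by Lemma~\ref{embed}. The form $\omega$ is exact on $D$. The map $H_1(U)\to H_1(\T)=\Z^4$ factors through $H_1(D)=H_1(\Sigma)$, so its image has rank at most three. Some non-zero class in $H^1(\T;\Z)$ then vanishes on $U$. By Proposition~\ref{torus} we may take $C_2=v+1$.\qed

\subs{Proof of Theorem~\ref{B}(1)} Fix $q_0\in\Sigma$. Using polar coordinates, replace $q_0$ by the circle of directions at $q_0$. This gives a compact surface with boundary $\widehat\Sigma$ and a smooth map $\widehat\Sigma\to\Sigma$ which takes the interior diffeomorphically onto $\Sigma\setminus\{q_0\}$.

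By compactness, $q_0$ can be moved to any point $q$ by a diffeomorphism of $\Sigma$ whose differential is bounded independently of $q$. Let $\pi_q\colon\widehat\Sigma\to\Sigma$ be the composition. The map $p\mapsto\pi_q^*p$ embeds $D\setminus T^*_q\Sigma$ symplectically in a bounded subset of $T^*\widehat\Sigma$, and this subset can be chosen independently of~$q$.

The surface $\widehat\Sigma$ lies in a closed non-orientable surface $N$ whose Euler characteristic is negative and divisible by four. By Givental's theorem \cite{Gi}, such a surface has a Lagrangian embedding in $\R^4$. By Weinstein's theorem and rescaling, every bounded subset of $T^*N$ embeds in a ball. Thus all the sets $D\setminus T_q^*\Sigma$ embed in one ball. Its capacity is finite \cite{HZ}, and we take it as~$C_1$.\qed

\section{The proof of Theorem~\ref{A}}

We cover the interval $(\min E,b)$, up to finitely many points, by four ranges of energy. In the lowest range we use Theorem~\ref{B}. In each of the others, $\tau$ is bounded almost everywhere by the derivative of a monotone critical value, and we bound the variation of that value.

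\subs{Low energies}\label{low} Put $e_0=\max_q\min_pE(q,p)$. The set $\{E<e_0\}$ misses a fibre.

Let $\varphi\ge0$ be a smooth function with compact support in the set of regular values lying in $(\min E,\min(e_0,b))$, and suppose that $\varphi<\tau$ on this set. The function
$$
F(x)=\int_{E(x)}^\infty\varphi(k)\,dk
$$
is slow, since on the level $\{E=k\}$ its vector field is that of $E$ multiplied by $-\varphi(k)$. By Theorem~\ref{B}(1), $\int\varphi=\max F\le C_1$. Since $\tau$ is lower semicontinuous, taking the supremum over $\varphi$ gives
\begin{equation}\label{i1}
\int_{\min E}^{\min(e_0,b)}\tau\,dk\le C_1 .
\end{equation}
From now on we assume that $b>e_0$.

\subs{The action functional} Let $L$ be the Legendre dual of $E$. As usual \cite{CIPP,Ab}, we change $L$ outside a neighbourhood of the set of energy at most $b$ so that it is quadratic at infinity. This affects neither $\{E\le b\}$ nor the flow on it. For a curve $\gamma\colon[0,T]\to\Sigma$ put
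$$
S_k(\gamma)=\int_0^T\bigl(L(\gamma,\dot\gamma)+k\bigr)\,dt .
$$
We use the same notation for curves in the hyperbolic plane. Note that
\begin{equation}\label{linear}
S_{k'}(\gamma)-S_k(\gamma)=(k'-k)T .
\end{equation}

A loop of arbitrary period is a point of the complete Hilbert manifold $\mathcal M=W^{1,2}(\R/\Z,\Sigma)\times\R$, where the second coordinate is $\log T$. Let $c_0\ge e_0$ be the infimum of all $k$ such that $S_k\ge0$ on null-homologous loops. We use three known facts.

\begin{enumerate}
\item[(L1)] \cite{Co,Ab} The functional $S_k$ is $C^1$ on $\mathcal M$, and its critical points are the periodic orbits of energy $k$. A Palais--Smale sequence whose periods lie in a compact subset of $(0,\infty)$ has a convergent subsequence.
\item[(L2)] \cite{ABM} Let $e_0<k<c_0$. Consider the non-empty oriented boundaries of compact embedded subsurfaces of $\Sigma$, with all positive parametrizations of their components. On this set the total action $S_k$ attains its infimum, and the components of a minimizer are periodic orbits of energy $k$.
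\item[(L3)] \cite{CIPP,Ab} For $k>c_0$ the functional $S_k$ attains its infimum in every non-trivial free homotopy class.
\end{enumerate}
Orbits of energy greater than $e_0$ are non-constant. The hypothesis $\{E\le b\}\subset D$ enters the rest of the proof only through the next lemma.

\begin{lemma}\label{param}
Let $e_0<k\le b$. Every regular path $\sigma$ in $\Sigma$ has a positive parametrization with $S_k(\sigma)\le\ell(\sigma)$. Its speed is a positive continuous function of the unit tangent vector.
\end{lemma}

\pr Since $k>e_0$, each fibre of $\{E\le k\}$ is a smooth strictly convex body. For a unit tangent vector $w$, let $p$ be the point of this body at which $p(w)$ is maximal. Then $v=\partial_pE$ is a positive multiple of $w$, and we take it as the velocity. We have $L(v)+k=p(v)\le|v|$, because $|p|<1$.\qed

Consider the set of all $k\in(e_0,b)$ for which the polygon $P$ contains a $W^{1,2}$-loop with $S_k<0$. By (\ref{linear}) it is an interval $(e_0,k_1)$. If it is empty, we put $k_1=e_0$.

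\subs{Energies below $k_1$. A low mountain pass}\label{pass} Fix numbers $k_\pm$ with $e_0<k_-<k_+<k_1$, and let $k\in[k_-,k_+]$. For some $\kappa>0$ we have
$$
L(q,v)\ge-e_0+\partial_vL(q,0)v+\kappa|v|^2 .
$$
By Lemma~\ref{quad}, a loop of length $\ell$ and period $T$ satisfies
$$
S_k\ge\kappa\ell^2/T+(k_--e_0)T-C_0\ell^2\ge2\sqrt{\kappa(k_--e_0)}\,\ell-C_0\ell^2 .
$$
So there are $\rho,\alpha>0$ such that $S_k\ge0$ on loops of length at most $\rho$, and $S_k\ge\alpha$ on loops of length~$\rho$.

Take a loop $\eta\colon\R/T\Z\to P$ with $S_{k_+}(\eta)<0$. Its length exceeds $\rho$. Move the origin of time to a point at which $t\mapsto S_{k_+}(\eta|_{[0,t]})$ attains its maximum on $[0,T]$. Since the total action is negative, after this shift we have
$$
S_{k_+}(\eta|_{[0,t]})\le0\qquad\text{for all }t\in[0,T].
$$

For $0<t\le T$, close the arc $\eta|_{[0,t]}$ by the geodesic segment from $\eta(t)$ to $\eta(0)$, parametrized as in Lemma~\ref{param} for the energy $k_+$. Let $z_t$ be the projection of this loop to $\Sigma$. Then $t\mapsto z_t$ is a continuous path in $\mathcal M$, and
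$$
S_k(z_t)\le S_{k_+}(z_t)\le\operatorname{diam}P .
$$

As $t\to0$, the length and the action of $z_t$ tend to zero. Fix $t_0$ such that $\ell(z_{t_0})<\rho$ and $S_{k_+}(z_{t_0})<\alpha/2$. Let $m(k)$ be the infimum, over all paths in $\mathcal M$ from $z_{t_0}$ to $z_T$, of the maximum of $S_k$ on the path. Every such path contains a loop of length $\rho$. Therefore $m$ is a non-decreasing function with
\begin{equation}\label{mbound}
\alpha\le m(k)\le\operatorname{diam}P .
\end{equation}

The next lemma is Struwe's argument \cite{St,Co,Ab}. We include the proof because we need the exact bound on the period.

\begin{lemma}\label{struwe}
If $m$ is differentiable at $k\in(k_-,k_+)$, then $\tau(k)\le m'(k)$.
\end{lemma}

\pr We first show that the periods of a Palais--Smale sequence at the level $m(k)$ cannot tend to zero. The derivative of $S_k$ with respect to $\log T$ is $\int_0^T(k-E)\,dt$, where $E$ is evaluated on the Legendre transform of $\dot\gamma$. Both $E$ and $L$ grow quadratically. If $T$ and this derivative tend to zero, then $\int_0^T|\dot\gamma|^2dt\to0$, and hence $S_k\to0$. But $m(k)\ge\alpha$.

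Put $\mu=m'(k)$, and suppose that $\tau(k)>\mu+4\delta$ for some $\delta>0$. By (L1) and the previous paragraph, there is $\varepsilon\in(0,\alpha/4)$ such that $\|dS_k\|\ge\varepsilon$ on the set
$$
\mathcal N=\{\,|S_k-m(k)|\le\varepsilon,\ T\le\mu+4\delta\,\}.
$$
Choose a locally Lipschitz vector field on $\mathcal M$ of norm at most one along which $S_k$ does not increase. We may require that it vanishes on $\{S_k\le\alpha/2\}$ and decreases $S_k$ at a rate at least $\varepsilon/2$ on $\mathcal N$. Its flow fixes $z_{t_0}$ and $z_T$.

For small $h>0$ choose a path from $z_{t_0}$ to $z_T$ on which
$$
S_k\le S_{k+h}\le m(k)+(\mu+2\delta)h .
$$
By (\ref{linear}), each point of this path with $S_k\ge m(k)-\delta h$ has period $T\le\mu+3\delta$. Apply the flow for the time $\theta=\log\frac{\mu+4\delta}{\mu+3\delta}$. During this time the period of such a point stays at most $\mu+4\delta$. So its action either falls below $m(k)-\varepsilon$ or decreases by at least $\varepsilon\theta/2$.

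For small $h$ the deformed path therefore lies in $\{S_k<m(k)\}$. This contradicts the definition of $m(k)$.\qed

The integral of the derivative of a non-decreasing function does not exceed its increment. We combine this with Lemma~\ref{struwe} and (\ref{mbound}), and let $k_-\to e_0$ and $k_+\to k_1$. The result is
\begin{equation}\label{i2}
\int_{e_0}^{k_1}\tau\,dk\le\operatorname{diam}P .
\end{equation}

\subs{Energies between $k_1$ and $c_0$. Cutting a boundary} Let $k$ belong to the interval $I=(k_1,\min(c_0,b))$, which may be empty. Denote by $\beta(k)$ the minimum in (L2).

\begin{lemma}\label{cut}
For $k\in I$ we have $-\ell(\partial P)\le\beta(k)\le0$.
\end{lemma}

\pr The upper bound follows from Lemma~\ref{param} applied to the boundaries of small discs.

Let $\partial\Pi$ be a minimizer. After a small isotopy, which changes the action arbitrarily little, the preimage of $\partial\Pi$ in the hyperbolic plane avoids the vertices of $P$ and is transverse to its sides. Let $\Pi'$ be the intersection of $P$ with the preimage of $\Pi$.

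The oriented boundary of $\Pi'$ is a finite union of loops in $P$. These loops consist of lifts of pieces of $\partial\Pi$, which cover $\partial\Pi$ exactly once, and of disjoint arcs of $\partial P$. We keep the parametrization of the former and parametrize the latter by Lemma~\ref{param}. Since $k>k_1$, each loop has non-negative action. Thus
$$
0\le S_k(\partial\Pi')\le S_k(\partial\Pi)+\ell(\partial P),
$$
which proves the lower bound.\qed

Let $T_k\ge\tau(k)$ be the total period of a minimizer at the energy $k$. For $k'<k$ in $I$, formula (\ref{linear}) gives
\begin{equation}\label{slope}
\beta(k')\le\beta(k)-(k-k')T_k .
\end{equation}
So $\beta$ is increasing, and $\beta'\ge\tau$ almost everywhere. By Lemma~\ref{cut},
\begin{equation}\label{i3}
\int_I\tau\,dk\le\ell(\partial P).
\end{equation}

\subs{Energies above $c_0$. End of the proof} Suppose that $c_0<k<b$. Let $\sigma(k)$ be the minimum of $S_k$ in the free homotopy class of a fixed shortest closed geodesic. It exists by (L3), and $\sigma(k)\le\ell_0$ by Lemma~\ref{param}.

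Lift the $j$-th iterate of a minimizer to the hyperbolic plane. The distance between its endpoints is at most $j\ell_0+O(1)$ as $j\to\infty$. Close it by a geodesic segment parametrized as in Lemma~\ref{param}. The resulting loop is contractible, so its action is non-negative. Hence $j\sigma(k)+j\ell_0+O(1)\ge0$, that is, $\sigma(k)\ge-\ell_0$.

Inequality (\ref{slope}) holds for $\sigma$ for the same reason as for $\beta$. Therefore, if $c_0<b$,
\begin{equation}\label{i4}
\int_{c_0}^{b}\tau\,dk\le2\ell_0 .
\end{equation}
Adding (\ref{i1}), (\ref{i2}), (\ref{i3}) and (\ref{i4}) proves Theorem~\ref{A}.\qed

\section{Consequences and examples}

\subs{Fast orbits of convex systems} In this section $C$ is the constant of Theorem~\ref{A}.

\begin{corollary}\label{fast}
Let $E$ be a Tonelli Hamiltonian on $T^*\Sigma$.
\begin{enumerate}
\item Let $\min E\le a<b$, and suppose that $|p|<r$ on $\{E\le b\}$. Then there is a non-constant periodic orbit with energy in $(a,b)$ and period at most $Cr/(b-a)$.
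\item If $f$ is smooth and $F=f\circ E$ is a slow function with support in $D$, then $\max F\le C$.
\end{enumerate}
\end{corollary}

\pr (1) The Hamiltonian $E(q,rp)$ satisfies the hypothesis of Theorem~\ref{A}, and its periods are those of $E$ divided by $r$. So $\int_a^b\tau\,dk\le Cr$. Hence $\tau\le Cr/(b-a)$ at some regular value in $(a,b)$. At a regular value the infimum defining $\tau$ is attained.

(2) If $f(k)\ne0$, then $\{E=k\}\subset D$. By fibrewise convexity, $\{E\le k\}\subset D$ as well. Let $b$ be the supremum of such $k$. Theorem~\ref{A} and monotone convergence give $\int_{\min E}^b\tau\,dk\le C$. Since $F$ is slow, $|f'|\le\tau$ almost everywhere. Finally, $f(b)=0$.\qed

\subs{Examples} For $E=|p|^2/2$ we have $\tau(k)=\ell_0/\sqrt{2k}$ and $\int_0^{1/2}\tau\,dk=\ell_0$. So the constant in Theorem~\ref{A} is at least $\ell_0$. This flow has no non-constant contractible orbits, so non-contractible ones must be allowed.

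On the standard torus $\R^4/\Z^4$, Proposition~\ref{torus} gives $\cHZ(U)\le2$ for every contractible open set $U$. This is not a consequence of the volume constraint. There are star-shaped domains in $\R^4$ of arbitrarily small volume all of whose closed characteristics have arbitrarily large action \cite{ABHS}, and such domains have arbitrarily large capacity.

In \cite{Bi} it is proposed to prove $\cHZ(D)=\infty$ by means of billiards in simply connected tables $\Omega\subset\Sigma$. By Theorem~\ref{B}(1), the part of $D$ over any proper open subset $\Omega$ has capacity at most $C_1$, so no function supported over such a table can serve this purpose. For the lengths of billiard trajectories themselves, a bound in terms of the inradius is due to Irie \cite{Ir2}.

\subs{The remaining case}\label{remains} The following statement describes what a slow function with a large maximum would have to look like.

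\begin{corollary}
Let $F$ be a slow function on $D$, and let
$$
0\le c<\max F-\max(C_1,C_2).
$$
Let $U$ be a component of $\{F>c\}$ which contains a maximum point. Then $U$ meets every fibre, and the image of $H_1(U)$ in $H_1(\Sigma)$ has rank at least four. In particular, for $g=2$ the map $H_1(U;\Q)\to H_1(\Sigma;\Q)$ is onto.
\end{corollary}

\pr Choose a smooth function $f$ with $0\le f'\le1$ which vanishes near $(-\infty,c]$ and satisfies $f(\max F)>\max(C_1,C_2)$. The restriction of $f\circ F$ to $U$ has compact support and is slow. So $U$ satisfies neither hypothesis of Theorem~\ref{B}.\qed

By Corollary~\ref{fast}(2), a slow function with $\max F>C$ is also not a function of a Tonelli Hamiltonian. We do not know whether slow functions with arbitrarily large maximum exist on $D$.

\end{document}
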